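\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Wave Intensities on the Quantum Hall Torus:\\ Retrial of the Dressing Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intensity moments of point-contact states at the integer quantum Hall transition were recently proposed to be given, on a torus, by a Gaussian free field correlator dressed with one mobile background charge. We prove that this expression, read as a transfer-matrix trace, contains a second continuum threshold at scaling dimension $1/8$. It therefore cannot be a correlator of a conformal field theory whose only low-lying continuum is the parabolic series starting at $1/16$. We remove the defect, leaving the parabolic law intact, by replacing the mobile charge with the square root of a Gaussian multiplicative chaos. The new formula covers any number of observation points on any flat torus, has the same normalization for all tori, and is a Liouville correlator with coupling $\sqrt2$. An exact flow equation in the modulus shows that, at level 4, it is the only dressing by a single exponential whose normalization can be cancelled by free-field determinants. Its one-dimensional reduction gives exactly the typical intensity of a weakly scattering one-channel network ring, which that of the earlier formula does not. Convergence of the two-dimensional network to the new formula remains a conjecture.
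\end{abstract}

\maketitle

\textit{Introduction.}--- Wave functions at the integer quantum Hall (IQH) transition are multifractal \cite{EM}, and their exponents are among the few quantities by which a proposed conformal field theory (CFT) of the transition can be judged. The level-4 current algebra of Ref.~\cite{Z19} predicts
\begin{equation}\label{eq:parabola}
\Delta_q=\frac{q(1-q)}{n},\qquad n=4 .
\end{equation}
Simulations of the Chalker--Coddington (CC) network \cite{CC} show small departures from a parabola \cite{Obuse,EMM}, which have raised doubts about conformal symmetry itself \cite{PG}.

A suitable observable for deciding the matter is the intensity of a stationary state fed through a point contact \cite{JMZ,BWZ14}. Its logarithm was conjectured in \cite{BWZ17} to become a Gaussian free field (GFF) $\varphi$. Recently, Mu, Saberi and Zirnbauer (MSZ) \cite{MSZ} pointed out that on a torus the free-field correlator must be multiplied by a dressing factor. By a partly heuristic reduction of the current algebra, they obtained this factor from one charge $-1$ that roams over the torus. They compared the result with network data at aspect ratio 10. To our knowledge, theirs is the most advanced finite-volume prediction available.

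One step of that derivation calls for a second look. The integral over the roaming charge depends on the shape of the torus, and it is normalized by dividing by its value at $q=0$. No such division occurs for the network. There, a disorder average is a trace of a power of the supersymmetric transfer matrix, and the partition function is unity for every shape \cite{Z19}. The denominator must therefore be supplied by the fields that were integrated out. We ask whether this is possible.

Our findings are as follows. (i) At every level $n>1$, the division creates a spurious threshold in the transfer-matrix spectrum, at twice the true one. (ii) There is a different dressing whose normalization is exactly independent of the shape. It is singled out within a family that contains the MSZ formula, and it extends to all multi-point moments. (iii) In a solvable one-channel limit, the network itself selects the new dressing. Like MSZ, we take the GFF hypothesis and the value of $n$ as input. Our theorems are exact statements about the resulting formulas and about the one-channel network.

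\textit{Model and observable.}--- The CC network carries one amplitude on each directed link. It evolves by a unitary $U$ composed of fixed node scattering and independent uniform link phases. Opening a link $c$, with $Q=1-|c\rangle\langle c|$, defines the state $\psi_c=(1-QU)^{-1}|c\rangle$. We study the scaling limit $M$ of the disorder averages
\begin{equation}
\mathbb E\prod_{i=1}^m|\psi_c(r_i)|^{2q_i}.
\end{equation}
We put $r_0=c$ and $q_0=1-\sum_{i\ge1}q_i$, and take all $q_i>0$. For one observation point $o$ we write $M_q(c,o)$. The network obeys the Weyl symmetry $q\to1-q$ exactly \cite{BWZ17}. The derivative of $M_q$ at $q=0$ is the typical log-intensity, $\Lambda(c,o)=\mathbb E\ln|\psi_c(o)|^2$.

The torus is $\Sigma=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, of area $\tau_2=\operatorname{Im}\tau$. An $L\times W$ rectangle has $\tau=\ii t$ with $t=L/W$.

Suppose that $c$ and $o$ lie on the same short circle of a rectangular torus. In a CFT of central charge zero, $M_q$ is then a (super)trace $\operatorname{Tr}(\e^{-2\pi tH}\mathcal O)$. Here $\mathcal O$ is independent of $t$, and the eigenvalues of $H$ are the scaling dimensions. The same holds for derivatives of $M_q$ in $q$ and $o$. Discrete states contribute exponentials in $t$, possibly times polynomials. Continuous series contribute
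\begin{equation}\label{eq:trace}
\int d\Delta\,\rho(\Delta)\,\e^{-2\pi\Delta t},
\end{equation}
where $\rho$ is built from matrix elements and is continuous except where a series begins. The series $\Delta_{1/2+\ii\lambda}$ begins at $\Delta_{1/2}=1/4n$. Unless another one begins at exactly $2\Delta_{1/2}$, the density $\rho$ must be continuous there. We know of no such series in the theory of \cite{Z19}, and we call this continuity requirement the \emph{trace test}.

\textit{Analytical result: Liouville-dressed correlator.}--- Let $G$ be the zero-mean Green's function of $-\nabla^2$ on $\Sigma$, and let $\varphi$ be the GFF with covariance $(4\pi/n)G$. The insertions $\e^{q_i\varphi(r_i)}$ have total charge $+1$. If we neutralize them by a function of the integral of one exponential $\e^{-p\varphi}$, invariance under constant shifts of $\varphi$ fixes that function:
\begin{equation}\label{eq:family}
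M^{(p)}\propto\Big\langle\prod_{i=0}^m\e^{q_i\varphi(r_i)}\Big(\int_\Sigma\e^{-p\varphi}\Big)^{1/p}\Big\rangle .
\end{equation}
For $0<p<\sqrt{2n}$, the normal-ordered exponential $\mu_p(dr)={:}\e^{-p\varphi(r)}{:}\,d^2r/\tau_2$ is a well-defined random measure, a Gaussian multiplicative chaos \cite{Kahane,RV}. The precise meaning of (\ref{eq:family}) is
\begin{align}
M^{(p)}&=S\,\prod_{i<j}\e^{(4\pi/n)q_iq_jG_a(r_i-r_j)},\label{eq:M}\\
S&=\frac1{F_p(\tau)}\Big\langle\Big(\int_\Sigma w\,d\mu_p\Big)^{1/p}\Big\rangle,\label{eq:S}\\
w(r)&=\exp\Big(-\frac{4\pi p}{n}\sum_{i=0}^mq_iG(r-r_i)\Big).\label{eq:w}
\end{align}
Here $G_a$ is $G$ shifted by a constant so that $G_a(r)\simeq-(2\pi)^{-1}\ln(|r|/a)$ at short distances, with $a$ a nonuniversal length. The normalization $F_p(\tau)$ is the expectation in (\ref{eq:S}) for the single charge $q_0=1$. For that configuration we also define the mean density of background charge,
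\begin{equation}\label{eq:P}
P_c(r)\,d^2r=\frac{\big\langle w(r)\mu_p(dr)\,(\int w\,d\mu_p)^{1/p-1}\big\rangle}{F_p(\tau)} .
\end{equation}
This density is observable, because
\begin{equation}\label{eq:Lap}
\nabla_o^2\Lambda(c,o)=\frac{4\pi}{n}P_c(o)\qquad(o\ne c).
\end{equation}

For $p=1$ the expectation is elementary, and (\ref{eq:M}) with $m=1$ is the MSZ formula. \emph{We propose to replace it by $p=2$.} The first reason is that $p=1$ fails the trace test.

\begin{theorem}\label{th:jump}
Let $n>1$, $p=1$ and $0<q<1$, and let $o\ne c$ lie on the short circle through $c$. Put $\Delta_*=\min(3\Delta_{1/2},\frac12)$. As $t\to\infty$, both $M_q(c,o)$ and $P_c(o)$ equal a constant plus an integral \textup{(\ref{eq:trace})} over $[\Delta_{1/2},\Delta_*]$, up to $O(\e^{-2\pi\Delta_*t})$. The density $\rho$ is uniquely determined, and in both cases it has a nonzero jump at $\Delta=2\Delta_{1/2}$.
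\end{theorem}

To locate the alternative, consider what the remaining fields can contribute. If they are Gaussian, as in the derivation of MSZ, they supply powers of $\tau_2$ and of $|\eta(\tau)|$, where $\eta$ is the Dedekind function. For the partition function to be unity, these powers must cancel $F_p$. Since $F_p$ is modular invariant, it must then be proportional to a power of $\mathcal D=\sqrt{\tau_2}\,|\eta|^2$.

\begin{theorem}\label{th:flow}
Let $n\ge1$ and $0<p<\sqrt{2n}$, and let $\wp$ be the Weierstrass function of $\Sigma$. Then
\begin{multline}\label{eq:flow}
\partial_\tau\ln\big(F_p\,\mathcal D^{(2-p)/p}\big)\\
=\frac{(2-p)(n-p)}{4\pi\ii\,np}\int_\Sigma d^2r\,\wp(r-c)P_c(r).
\end{multline}
The function $F_p$ is proportional to a power of $\mathcal D$ if and only if $p=2$ or $p=n$. In particular, $F_2$ has the same value on all flat tori.
\end{theorem}

At $n=4$ the allowed range is $p<\sqrt8$, which leaves only $p=2$. The MSZ value $p=1$ belongs to level $n=1$.

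\begin{theorem}\label{th:new}
Let $n>2$ and $p=2$.

\textup{(a)} $M$ is symmetric under permutations of the pairs $(r_i,q_i)$. For $m=1$ it is Weyl symmetric, $0<S\le1$, and $S\to1$ in the limits of the infinite cylinder and the plane.

\textup{(b)} Let $V_\alpha$ be the vertex operators of Liouville theory with coupling $\gamma=\sqrt{8/n}$. Up to factors independent of $\tau$ and of all positions,
\begin{align}
M&=|\eta|^{2+6/n}\!\int_\Sigma\! d^2r\,\Big\langle V_\gamma(r)\prod_{i=0}^mV_{-q_i\gamma/2}(r_i)\Big\rangle_{\!\rm L},\label{eq:LiouM}\\
P_c(o)&=|\eta|^{2+6/n}\,\big\langle V_\gamma(o)\,V_{-\gamma/2}(c)\big\rangle_{\rm L}.\label{eq:LiouP}
\end{align}
\end{theorem}

Three remarks are in order. (i) By (a), the exponents (\ref{eq:parabola}) and the cylinder formula of \cite{BWZ14} are unchanged. (ii) As in \cite{MSZ}, the two-point function becomes an integrated three-point function. The integrated field is now exactly marginal, however, and no shape-dependent integral is left in a denominator. By the operator formalism of Liouville theory \cite{GKRV1,GKRV2}, the spectrum in (\ref{eq:LiouP}) consists of the dimensions $\Delta_{1/2+\ii\lambda}+j$ with $j=0,1,2,\dots$. The threshold at $2\Delta_{1/2}$ has disappeared.

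(iii) The two formulas can be told apart without fitting any parameter. We show that
\begin{equation}\label{eq:short}
P_c(o)\asymp|o-c|^{2p/n}\qquad(o\to c),
\end{equation}
where $\asymp$ means that the ratio stays between positive constants. At $n=4$, the scaling limit of $\nabla_o^2\Lambda$ therefore vanishes \emph{linearly} near the contact, whereas MSZ predict a square root. Also, to leading order in $1/n$ and for $m=1$,
\begin{equation}
\ln S\simeq-\frac{8\pi^2p\,q(1-q)}{n^2}\!\int\!\frac{d^2r}{\tau_2}\big[G(r-o)-G(r-c)\big]^2 ,
\end{equation}
so that at this order the dressing effect is doubled.

\textit{Network test.}--- Consider the narrowest network torus, a ring of length $t$ with one channel in each direction. Place $c$ and $o$ on the right-moving channel, a distance $x$ apart. Let $T_1,T_2$ be the transmission probabilities of the two arcs between them.

On the field-theory side, keep only the modes of $\varphi$ that are constant around the short circle. Then $\varphi$ is a periodic Brownian motion of variance $2v$ per unit length, with $v=2\pi/n$. We call the resulting version of (\ref{eq:family}), normalized to unity at $o=c$, the \emph{reduced formula}.

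\begin{theorem}\label{th:ring}
On the ring, for any node parameters with nonzero transmission,
\begin{equation}\label{eq:ring}
\Lambda(c,o)=\mathbb E\ln\max(T_1,T_2).
\end{equation}
In the weak-scattering limit, with reflection probability $v$ per unit length, \textup{(\ref{eq:ring})} coincides for all $x$ and $t$ with the prediction of the reduced formula at $p=2$. It does not do so for any other $p>0$.
\end{theorem}

For $p=1$, the disagreement already appears in the first correction to a uniform $P_c$. A one-channel ring is not the two-dimensional scaling limit. It is, however, a case where the typical intensity can be computed from the random phases alone, and it yields the value of $p$ found in Theorem~\ref{th:flow}.

\textit{Sketch of proof.}--- Complete proofs are given in the Supplementary Material. Theorem~\ref{th:jump} rests on the long-torus expansion of $F_1$. Apart from elementary factors, $F_1=1-\epsilon(t)$, where $\epsilon$ is a Laplace integral starting at $\Delta_{1/2}$. Dividing by $F_1$ generates products of two such integrals. Their density is the convolution of two inverse square roots, which starts with a jump at $2\Delta_{1/2}$.

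For Theorem~\ref{th:flow} we differentiate the Gaussian expectation with respect to $\tau$. The heat equation for the theta function turns the derivative into a one-body and a two-body average over the background charge. The addition theorem for elliptic functions and two Ward identities then remove the two-body term. What remains is proportional to $2-p$. The converse follows by integrating (\ref{eq:flow}) along $\tau=\ii t$ and comparing both the exponential rate and the power of $t$ with those of $\mathcal D$.

For Theorem~\ref{th:ring}, Jensen's formula performs the phase averages. The remaining step identifies the probability of $T_1<T_2$ with the fraction of background charge carried by the first arc.

\textit{Discussion and conclusion.}--- The central observation of MSZ survives: on a torus the GFF correlator is dressed, and the dressing does not alter the scaling dimensions. What has to change is the dressing itself, if the result is to be a trace with the expected spectrum.

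There is a plausible origin for $p=2$. In the horospherical coordinates used in \cite{MSZ}, the fermions have stiffness $\e^{\varphi}$, while the remaining noncompact boson has stiffness $\e^{2\varphi}$. The resistance of a ring for the latter is $\int\e^{-2\varphi}$, and its square root is familiar from the $\mathrm H^{2|2}$ model \cite{DSZ}. We offer this only as an interpretation. Liouville theory has been connected with multifractal wave functions before \cite{KMT,BKSTT}, in settings other than point-contact states on a torus.

The limits of our results should be clear. We have not derived the GFF hypothesis, the value $n=4$, or Eq.~(\ref{eq:M}) from the two-dimensional network. Uniqueness is proved within the family (\ref{eq:family}), under the condition that the other fields contribute free determinants. The exclusion of $p=1$ by Theorem~\ref{th:jump} does not need that condition. We have run no simulations and have not refitted the data of \cite{MSZ}, so we make no claim about their $1/\ln L$ corrections. Since those corrections were measured relative to the $p=1$ curve, they should be reassessed. A measurement of $\nabla_o^2\Lambda$ on a square torus would be a direct test between the two formulas.

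\clearpage
\onecolumngrid
\setcounter{secnumdepth}{3}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\bfseries Supplementary Material}
\end{center}

\section{Notation, chaos measure, density of background charge}

We write $r=\xi_1+\tau\xi_2$, $d\sigma=d\xi_1d\xi_2=d^2r/\tau_2$, $s=1/p$ and $v=2\pi/n$. The covariance of $\varphi$ is
\begin{equation}\label{S:C}
C(r)=\frac{4\pi}{n}G(r)=-\frac2n\ln\Big|\frac{\theta_1(r|\tau)}{\eta(\tau)}\Big|+\frac{2\pi}{n}\tau_2\xi_2^2 ,
\end{equation}
and $G_a=G+(2\pi)^{-1}\ln(2\pi|\eta|^2a)$. The signs $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to positive constants.

Let $\varphi_\varepsilon$ be $\varphi$ smoothed by a $\tau$-independent mollifier in the coordinates $\xi$, and let $C_\varepsilon$ be its covariance. The measure $\mu\equiv\mu_p$ is the limit of $\e^{-p\varphi_\varepsilon-p^2C_\varepsilon(0)/2}d\sigma$. It is a chaos with parameter $\gamma^2=2p^2/n<4$. We use three standard facts \cite{Kahane,RV}.

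(G1) The limit exists weakly in probability and has no atoms. The mass of a nonempty open set has finite moments of every real order $k<4/\gamma^2$, bounded uniformly in $\varepsilon$. Note that $s<4/\gamma^2$.

(G2) Weighting the Gaussian measure by $\mu(dr)$ replaces $\mu(dr')$ by $\e^{p^2C(r'-r)}\mu(dr')$.

(G3) Suppose two covariances differ on a set by a constant $V$ plus a bounded function. Then the $k$th moments of the chaos masses of that set differ by the factor $\e^{p^2Vk(k-1)/2}$, up to constants that depend only on $k$, $p$ and the bound. This follows from Kahane's convexity inequality.

Put $A(dr)=w(r)\mu(dr)$, $A=A(\Sigma)$ and $N=\langle A^s\rangle$. For a function of one or two points, define the probability average
\begin{equation}
\av{f}=\frac1N\Big\langle A^{s-2}\iint f(r,r')\,A(dr)A(dr')\Big\rangle .
\end{equation}
By (G2), its one-point marginal has the following density with respect to $d^2r$:
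\begin{equation}\label{S:P}
P(r)=\frac{w(r)}{\tau_2N}\big\langle(A^{(r)})^{s-1}\big\rangle,\qquad
A^{(r)}=\int\e^{p^2C(r'-r)}A(dr').
\end{equation}
For a single charge, $N=F_p$ and $P=P_c$.

\begin{lemma}\label{L:short}
On a fixed torus, $P(r)\asymp w(r)\asymp\prod_i\operatorname{dist}(r,r_i)^{2pq_i/n}$.
\end{lemma}

\begin{proof}
Since $C$ is bounded below and $w$ is bounded above, $A\lesssim A^{(r)}\lesssim\int\e^{p^2C(r'-r)}\mu(dr')$. By (G2) and translation invariance, the moment of order $s-1$ of the right-hand side is $\langle\mu(\Sigma)^s\rangle$. This and $\langle A^{s-1}\rangle$ are finite and positive by (G1). For either sign of $s-1$, they bound the expectation in (\ref{S:P}) from both sides.
\end{proof}

This proves (\ref{eq:short}). It also gives $\av{d(r)^{-2}}<\infty$, where $d(r)$ is the distance to the nearest $r_i$.

Differentiating (\ref{eq:M}) at $q=0^+$ gives
\begin{equation}\label{S:Lambda}
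\Lambda(c,o)=\frac{4\pi}{n}G_a(o-c)-I(o),\qquad
I(o)=\int d^2r\,P_c(r)\big[C(r-o)-C(r-c)\big].
\end{equation}
Equation (\ref{eq:Lap}) follows from $-\nabla^2G=\delta-1/\tau_2$.

On a rectangular torus we put $c=0$ and $r=y+\ii x$, with $|x|\le t/2$ and $|y|\le1/2$. The product formula for $\theta_1$ gives, uniformly for $t\ge10$,
\begin{equation}\label{S:long}
C(r)=C_0(x)-\frac2n\ln\big|1-\e^{-2\pi(|x|+\ii y)}\big|+O\big(\e^{-2\pi(t-|x|)}\big),\qquad
C_0(x)=v\Big[\frac{(t/2-|x|)^2}{t}-\frac t{12}\Big].
\end{equation}
The function $C_0$ is Lipschitz with constant $v$. We write $V=C_0(0)$.

\begin{lemma}\label{L:long}
Uniformly in $t\ge10$ and $r$,
\begin{equation}\label{S:bound}
P_c(r)\lesssim t^{\max(0,s-1)}\min(1,|r|)^{2p/n}\exp\Big[-\min(1,p)\,\frac{v(t/2-|x|)^2}{t}\Big].
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{S:long}), $w\asymp\min(1,|r|)^{2p/n}\,\bar w$ with $\bar w=\e^{-pC_0}$. Let $\mathcal B$ be any band of unit length in $x$. On $\mathcal B$ the covariance equals $V$, plus a $t$-independent logarithmic kernel, plus $O(1)$. Hence (G3) gives
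\begin{equation}
m_k:=\langle\mu(\mathcal B)^k\rangle\asymp t^{-k}\e^{p^2Vk(k-1)/2},\qquad k=s,\ s-1 .
\end{equation}
Keeping only the band opposite to $c$, we get $F_p\gtrsim\e^{-C_0(t/2)}m_s$.

Let $p\ge1$, so that $s-1\le0$, and assume $x\ge0$ by symmetry. In (\ref{S:P}) we restrict the integral $A^{(r)}$ to the band $[x+1,x+2]$. There, $\e^{p^2C(r'-r)}\asymp\e^{p^2V}$ and $w\asymp\bar w(x)$. Since $t^{-1}\e^{p^2V(s-1)}m_{s-1}\asymp m_s$, we obtain
\[
P_c(r)\lesssim\min(1,|r|)^{2p/n}\,\e^{-C_0(x)}m_s/F_p .
\]
This is (\ref{S:bound}).

Let $p<1$, and define $\bar A$ like $A$ with $w$ replaced by $\bar w\gtrsim w$. By translation invariance and the Lipschitz bound, $\bar w(r)\langle(\bar A^{(r)})^{s-1}\rangle$ changes by a bounded factor when $r$ moves by a bounded distance. We average it over the band $\mathcal B$ around $r$, and use (G2) and H\"older's inequality:
\[
P_c(r)\lesssim\min(1,|r|)^{2p/n}\,\|\bar A(\mathcal B)\|_s\,\|\bar A\|_s^{s-1}/F_p .
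\]
Here $\|\bar A(\mathcal B)\|_s\lesssim\e^{-pC_0(x)}m_s^p$. Minkowski's inequality gives $\|\bar A\|_s\lesssim t\,\e^{-pC_0(t/2)}m_s^p$. Together these yield (\ref{S:bound}).
\end{proof}

\section{Symmetry and the limits of cylinder and plane}

We prove Theorem~\ref{th:new}(a). Permutation symmetry is manifest in (\ref{eq:M})--(\ref{eq:w}). For $m=1$, combining it with the isometry $r\mapsto c+o-r$ gives $M_q=M_{1-q}$.

Let $A_c$ and $A_o$ be the masses for a unit charge at $c$ and at $o$. H\"older's inequality gives $A\le A_o^qA_c^{1-q}$. A second application gives $\langle A^{1/2}\rangle\le F_2$, so $S\le1$.

For a lower bound, apply Jensen's inequality first to the probability measure $A_c(dr)/A_c$, and then to the Gaussian measure weighted by $A_c^{1/2}/F_2$. The result is
\begin{equation}
\e^{-qI(o)}\le S\le1 ,
\end{equation}
with $I$ from (\ref{S:Lambda}). It remains to show that $I\to0$.

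The plane limit is $o\to c$ on a fixed torus. There, $P_c$ is bounded and $C$ is integrable, so $I\to0$ by continuity of translations in $L^1$.

For the cylinder limit, fix $o$, put $c=0$, and let $t\to\infty$. Since $P_c$ is even,
\[
I(o)=\int d^2r\,P_c(r)\Big[\tfrac12C(r-o)+\tfrac12C(r+o)-C(r)\Big].
\]
By (\ref{S:long}), the bracket is $O(1/t)+O(\e^{-2\pi|x|})$ outside a fixed band containing $0$ and $\pm o$. Inside that band, its absolute value has an integral bounded uniformly in $t$. By Lemma~\ref{L:long}, $P_c$ is exponentially small for $|x|\le t/4$. Hence $I\to0$.

The prefactor in (\ref{eq:M}) tends to $|\sin\pi(o-c)/\pi a|^{-2\Delta_q}$ on the cylinder, and to $(|o-c|/a)^{-2\Delta_q}$ in the plane. These are the known expressions \cite{BWZ14}.

\section{Derivation of the flow equation}

\subsection{Relation to earlier work}

The constancy of $F_2$ has a counterpart in the conformal bootstrap. The field $V_{-\gamma/2}$ is degenerate at level two, and its null-vector equation on the torus \cite{EO} fixes the $\tau$ dependence of its one-point function. Artemev and Belavin \cite{AB} noted that only discrete terms contribute to that function, and that the associated ground-ring element has a $\tau$-independent expectation.

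That one-point function lies outside the range in which the Liouville path integral converges, so we work directly with the chaos moment. Deriving Ward identities for chaos by integration by parts goes back to \cite{KRV}, and it was applied to chiral torus blocks in \cite{GRSS}. What we add is the equation for arbitrary $p$ and $q_i$, the converse statement, and the application to wave intensities.

\subsection{Variation of the modulus}

Let $\partial=\partial/\partial r$ be the holomorphic derivative and $E_2$ the Eisenstein series. Define
\begin{equation}
Z=\frac{\theta_1'}{\theta_1}+2\pi\ii\,\xi_2,\qquad K=Z^2-\wp,\qquad g=\frac{\pi^2}{3}E_2-\frac{\pi}{\tau_2}.
\end{equation}
The function $Z$ is odd and doubly periodic. The function $K$ is bounded, because the double poles cancel. We use the classical relations
\[
\theta_1''=4\pi\ii\,\partial_\tau\theta_1,\qquad
(\theta_1'/\theta_1)'=-\wp-\frac{\pi^2}{3}E_2,\qquad
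\partial_\tau\ln\eta=\frac{\pi\ii}{12}E_2 .
\]
Applied to (\ref{S:C}), with $\partial_\tau$ taken at fixed $\xi$, they give
\begin{equation}\label{S:der}
\partial C=-\frac Zn,\qquad \partial Z=-\wp-g,\qquad
\partial_\tau C=-\frac{K}{4\pi\ii n},\qquad \partial_\tau\ln\mathcal D=-\frac{g}{4\pi\ii}.
\end{equation}
We abbreviate $Z_i(r)=Z(r-r_i)$, $K_i(r)=K(r-r_i)$ and $Y=\sum_iq_iZ_i$. Then $\partial\ln w=(p/n)Y$.

For the smoothed field, the rule for differentiating a Gaussian expectation with respect to its covariance gives
\[
\partial_\tau\ln N=s\,\av{\partial_\tau\ln w}+\tfrac12p^2s(s-1)\av{\partial_\tau C_\varepsilon(r-r')} .
\]
The coincident-point term is cancelled by normal ordering.

The kernels $\partial_\tau C_\varepsilon$ are uniformly bounded and converge locally uniformly off the diagonal. By (G1), the limiting measure puts no mass on the diagonal, and $A^s$ is uniformly integrable. We may therefore let $\varepsilon\to0$:
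\begin{equation}\label{S:var}
4\pi\ii n\,\partial_\tau\ln N=\sum_iq_i\av{K_i}+\frac{p-1}{2}\av{K(r-r')} .
\end{equation}
This relation and its consequences, including (\ref{eq:flow}), are understood as integrated along smooth paths in $\tau$. That is all we shall use.

\subsection{Two Ward identities}

Let $f$ be smooth and vanish near the points $r_i$. For the smoothed field, we differentiate the density (\ref{S:P}) with respect to $r$, multiply by $f$, and integrate by parts. We then symmetrize the two-point term, using that $\partial C_\varepsilon$ is odd.

Because $|\partial C_\varepsilon(r)|\lesssim1/|r|$, the kernel $[f(r)-f(r')]\,\partial C_\varepsilon(r-r')$ is uniformly bounded. The limit $\varepsilon\to0$ can be taken as before. With $p^2(s-1)=p(1-p)$, the result is
\begin{equation}
\av{\partial f}+\frac pn\av{fY}+\frac{p(p-1)}{2n}\av{[f(r)-f(r')]Z(r-r')}=0 .
\end{equation}

Now take $f=\chi_\delta Y$, where the smooth cutoff $\chi_\delta$ rises from 0 at $d=\delta$ to 1 at $d=2\delta$. Uniformly in $\delta$, we have $|f|\lesssim d^{-1}$ and $|\nabla f|\lesssim d^{-2}$. Hence all three integrands are $\lesssim d(r)^{-2}+d(r')^{-2}$, which is integrable by Lemma~\ref{L:short}. Letting $\delta\to0$ gives the first identity:
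\begin{equation}\label{S:W1}
\av{\partial Y}+\frac pn\av{Y^2}+\frac{p(p-1)}{n}X=0,\qquad
X=\tfrac12\av{[Y(r)-Y(r')]Z(r-r')} .
\end{equation}

For the second identity, put $w_\delta=\chi_\delta^2w$ and $A_\delta=\int w_\delta\,d\mu$. By translation invariance, $\langle(\int w_\delta(r-b)\mu(dr))^s\rangle$ does not depend on $b$. Applying $\partial_b^2$ at $b=0$ gives
\[
\Big\langle A_\delta^{s-1}\!\int\partial^2w_\delta\,d\mu\Big\rangle+(s-1)\Big\langle A_\delta^{s-2}\Big(\int\partial w_\delta\,d\mu\Big)^2\Big\rangle=0 .
\]
We have $|\partial^2w_\delta|\lesssim w/d^2$ and $|\partial w_\delta|^2\lesssim w_\delta\,w/d^2$. By the Cauchy--Schwarz inequality, both integrands are therefore
\[
\lesssim(A^{s-1}+A_{\delta_0}^{s-1})\int d^{-2}A(dr)
\]
for $2\delta<\delta_0$, with $\delta_0$ small and fixed. This bound has finite expectation by the argument of Lemma~\ref{L:short}. Dominated convergence gives
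\begin{equation}\label{S:W2}
\av{\partial Y}+\frac pn\av{Y^2}+\frac{1-p}{n}\av{Y(r)Y(r')}=0 .
\end{equation}
Subtracting (\ref{S:W2}) from (\ref{S:W1}), we find
\begin{equation}\label{S:W3}
(p-1)\,X=-\frac{p-1}{p}\av{Y(r)Y(r')} .
\end{equation}

\subsection{The addition theorem}

For $z_1+z_2+z_3=0$, the Weierstrass functions satisfy $[\sum_k\zeta(z_k)]^2=\sum_k\wp(z_k)$. The same holds with $\zeta$ replaced by $Z$, since the two differ by a real-linear function. We choose the arguments $r-r'$, $r_i-r$ and $r'-r_i$, and expand the square:
\begin{equation}
K(r-r')+K_i(r)+K_i(r')=2Z(r-r')\big[Z_i(r)-Z_i(r')\big]+2Z_i(r)Z_i(r').
\end{equation}
We multiply by $q_i$, sum over $i$, and insert the result in (\ref{S:var}):
\begin{equation}
4\pi\ii n\,\partial_\tau\ln N=(2-p)\sum_iq_i\av{K_i}+(p-1)\Big[2X+\sum_iq_i\av{Z_i(r)Z_i(r')}\Big].
\end{equation}
Put $Z_{ij}=Z_i-Z_j$. Since the $q_i$ sum to one,
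\[
\sum_iq_iZ_i(r)Z_i(r')=Y(r)Y(r')+\sum_{i<j}q_iq_jZ_{ij}(r)Z_{ij}(r').
\]
By (\ref{S:W3}), the total coefficient of $\av{Y(r)Y(r')}$ is $(2-p)(1-p)/p$. Eliminating this average by (\ref{S:W2}), we arrive at the general flow equation
\begin{equation}\label{S:master}
4\pi\ii n\,\partial_\tau\ln N=(2-p)\,\av{\textstyle\sum_iq_iK_i-Y^2-\frac np\,\partial Y}
+(p-1)\sum_{i<j}q_iq_j\av{Z_{ij}(r)Z_{ij}(r')} .
\end{equation}
For a single charge the last sum is empty, $K-Z^2=-\wp$ and $\partial Z=-\wp-g$. Thus
\begin{equation}\label{S:flow}
\partial_\tau\ln F_p=\frac{2-p}{4\pi\ii\,p}\Big[\Big(1-\frac pn\Big)\av{\wp}+g\Big].
\end{equation}
By the last relation in (\ref{S:der}), this is (\ref{eq:flow}). Since $F_p$ is real, it follows that $F_2$ is constant and that $F_n\propto\mathcal D^{(n-2)/n}$, whenever these values of $p$ are allowed.

As a check, take $n=p=1$. The integral is then Gaussian and gives $F_1=(2\tau_2)^{-1/2}|\eta|^{-2}\propto\mathcal D^{-1}$, as predicted.

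\subsection{Uniqueness of the exponent}

On the rectangular torus,
\[
\Big|\wp(r)+\frac{\pi^2}{3}E_2\Big|=\Big|\sum_{k\in\mathbb Z}\frac{\pi^2}{\sin^2\pi(r+\ii kt)}\Big|\lesssim\min(1,|r|)^{-2}\,\e^{-2\pi|x|}.
\]
We integrate this bound against (\ref{S:bound}), treating $|x|\le t/4$ and $|x|>t/4$ separately. The result is $\av{\wp}=-\pi^2/3+O(\e^{-\kappa t})$ for some $\kappa>0$. Also $g=\pi^2/3-\pi/t+O(\e^{-2\pi t})$.

For real functions, $\partial_t=-2\operatorname{Im}\partial_\tau$. Integrating (\ref{S:flow}) along $\tau=\ii t$ therefore gives
\begin{equation}
\ln F_p=\frac{p-2}{n}\Big(-\frac{\pi t}{6}\Big)+\frac{p-2}{p}\cdot\frac{\ln t}{2}+O(1),
\qquad\text{whereas}\qquad
\ln\mathcal D=-\frac{\pi t}{6}+\frac{\ln t}{2}+O(1).
\end{equation}
Thus $F_p\propto\mathcal D^k$ requires both $k=(p-2)/n$ and $k=(p-2)/p$. This forces $p=2$ or $p=n$, and completes the proof of Theorem~\ref{th:flow}.

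\subsection{Reduction to Liouville theory}

Let $p=2$, $\gamma^2=8/n$ and $Q_{\rm L}=\gamma/2+2/\gamma$. We identify $\gamma$ times the Liouville free field with $-2\varphi$. For weights $\alpha_k<Q_{\rm L}$ with sum $\bar\alpha>0$, the torus correlators are \cite{DRV,GKRV2}
\begin{equation}\label{S:Liou}
\Big\langle\prod_kV_{\alpha_k}(z_k)\Big\rangle_{\rm L}\propto
\frac{R^{\sum_k\alpha_k^2/2}}{\mathcal D}\prod_{k<l}\e^{2\pi\alpha_k\alpha_lG(z_k-z_l)}
\Big\langle\Big(\tau_2R^{\gamma^2/2}\!\int\e^{2\pi\gamma\sum_k\alpha_kG(r'-z_k)}\mu(dr')\Big)^{-\bar\alpha/\gamma}\Big\rangle .
\end{equation}
The omitted factor is independent of $\tau$ and of the positions. The factor $R=1/(2\pi|\eta|^2)$ converts normal ordering to a fixed short-distance cutoff.

Insert the weight $\gamma$ at $r$ and the weights $\alpha_i=-q_i\gamma/2$ at $r_i$. Then $\bar\alpha=\gamma/2$, and the random integral in (\ref{S:Liou}) is $A^{(r)}$. We use
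\[
\sum_i\frac{\alpha_i^2}{2}=\frac{\gamma^2}{8}-\sum_{i<j}\alpha_i\alpha_j,\qquad
2\pi\alpha_i\alpha_j=\frac{4\pi}{n}q_iq_j,\qquad
\frac{\e^{2\pi G}}{R}=\frac{\e^{2\pi G_a}}{a}.
\]
Together with (\ref{S:P}), these give
\begin{equation}
\Big\langle V_\gamma(r)\prod_iV_{\alpha_i}(r_i)\Big\rangle_{\rm L}\propto|\eta|^{-2-6/n}\,F_2\,M\,P(r).
\end{equation}
Now $F_2$ is constant. Integrating over $r$ gives (\ref{eq:LiouM}), and taking a single charge gives (\ref{eq:LiouP}). This proves Theorem~\ref{th:new}(b).

The statement about the spectrum in remark (ii) uses the known operator formalism of Liouville theory. None of our four theorems depends on it. A torus correlator whose insertions have positive total weight is the trace of an annulus amplitude times the propagator $\exp[-2\pi t(H_{\rm L}-c_{\rm L}/12)]$, where $c_{\rm L}=1+6Q_{\rm L}^2$ \cite{GKRV2}. The spectrum of $H_{\rm L}$ is purely continuous and consists of the values $(Q_{\rm L}^2+k^2)/2+j$, with $k>0$ and $j=0,1,\dots$ \cite{GKRV1}.

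The prefactor in (\ref{eq:LiouP}) is $\exp[-2\pi t(\frac1{12}+\frac1{4n})]$ times a power series in $\e^{-2\pi t}$. The exponents in $P_c(o)$ are therefore
\begin{equation}
\Delta=\frac1{4n}+\frac{k^2}{2}+j=\Delta_{1/2+\ii\lambda}+j,\qquad\lambda^2=\frac{nk^2}{2}.
\end{equation}
For $j=0$, the density is a sphere four-point function with one degenerate field. It is a finite combination of structure constants and hypergeometric functions \cite{Teschner}, and is analytic for $k>0$. Thus $P_c$ passes the trace test.

For general $q$, with $o$ and $c$ on one short circle, Eq.~(\ref{S:master}) gives the exact relation
\[
\partial_tS=\frac{q(1-q)}{2\pi nF_2}\operatorname{Re}\Big\langle A^{-3/2}\Big(\int Z_{01}\,dA\Big)^2\Big\rangle .
\]
Its kernel $Z_{01}$ decays as $\e^{-2\pi|x|}$. The dependence on the length of the torus is thus again carried by Liouville insertions near the contact, with a constant denominator. We have not worked out the corresponding spectral density.

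\section{The spurious threshold of the one-charge dressing}

We prove Theorem~\ref{th:jump}. Let $p=1$ and $c=0$, and let $o$ be real. Put $h(r)=|2\sin\pi r|^{2/n}$. By (\ref{S:long}),
\begin{equation}
\e^{-C(r)}=\e^{-vt/6-vx^2/t}\,h(r)\,\big[1+O(\e^{-\pi t})\big],\qquad|x|\le t/2 .
\end{equation}
On the infinite cylinder, define
\[
k_q(r)=h(r-o)^qh(r)^{1-q}-\e^{v|x|}.
\]
It satisfies $|k_q|\lesssim\e^{(v-2\pi)|x|}$, which is integrable because $n>1$. We split the integrand accordingly and extend the integral of $k_q$ to the whole cylinder:
\begin{gather}
\int_\Sigma d^2r\,\e^{-qC(r-o)-(1-q)C(r)}=\e^{vt/12}\sqrt{\frac{\pi t}{v}}\,\big[1-\epsilon_q(t)+O(\e^{-\pi t})\big],\label{S:num}\\
\epsilon_q(t)=\operatorname{erfc}\frac{\sqrt{vt}}{2}-\e^{-vt/4}\sqrt{\frac{v}{\pi t}}\int d^2r\,k_q(r)\,\e^{-vx^2/t}.
\end{gather}
Both terms of $\epsilon_q$ are Gaussian integrals over a spectral parameter:
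\begin{equation}
\epsilon_q(t)=\int_{\mathbb R}d\lambda\,\omega_q(\lambda)\,\e^{-vt(1/4+\lambda^2)},\qquad
\omega_q(\lambda)=\frac{2}{\pi(1+4\lambda^2)}-\frac v\pi\int d^2r\,k_q(r)\cos(2v\lambda x).
\end{equation}
The function $\omega_q$ is even, bounded and continuous. In terms of $\Delta=(1/4+\lambda^2)/n$, this is an integral of the form (\ref{eq:trace}) with density
\begin{equation}\label{S:nu}
\nu_q(\Delta)=\sqrt{\frac{n}{\Delta-\Delta_{1/2}}}\;\omega_q\Big(\sqrt{n(\Delta-\Delta_{1/2})}\Big),\qquad\Delta>\Delta_{1/2}.
\end{equation}

We need two strict inequalities. First, let $b_l=\binom{1/n}{l}$. By Parseval's identity, the average of $h$ over $y$ is $\e^{v|x|}\sum_{l\ge0}b_l^2\e^{-4\pi l|x|}$. Hence
\begin{equation}
\omega_0(0)=\frac2\pi\Big[1-\sum_{l\ge1}\frac{b_l^2}{2nl-1}\Big]>0 ,
\end{equation}
because $\sum_{l\ge1}|b_l|=1$ and $2nl-1>1$.

Second, $h(r-o)$ and $h(r)$ have the same average over $y$. The inequality between the geometric and arithmetic means therefore gives
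\begin{equation}
\omega_0(0)-\omega_q(0)=\frac v\pi\int d^2r\,\big[h(r-o)^qh(r)^{1-q}-q\,h(r-o)-(1-q)h(r)\big]<0 .
\end{equation}

The prefactor in (\ref{eq:M}) equals its cylinder value up to a relative error $O(\e^{-2\pi t})$. By (\ref{S:num}), the dressing factor is
\begin{equation}
S=\frac{1-\epsilon_q}{1-\epsilon_0}+O(\e^{-\pi t})
=1+(\epsilon_0-\epsilon_q)+(\epsilon_0-\epsilon_q)\epsilon_0+O(\e^{-2\pi\Delta_*t}).
\end{equation}
Its density is $(\nu_0-\nu_q)+(\nu_0-\nu_q)*\nu_0$. The first term is continuous for $\Delta>\Delta_{1/2}$. The convolution vanishes below $2\Delta_{1/2}$. By (\ref{S:nu}) and $\int_0^1du/\sqrt{u(1-u)}=\pi$, its limit from above is
\begin{equation}
\pi n\,\omega_0(0)\big[\omega_0(0)-\omega_q(0)\big]\ne0 .
\end{equation}
In the same way,
\[
P_c(o)=\frac{v\,h(o)}{\pi}\,\frac{\int d\lambda\,\e^{-vt(1/4+\lambda^2)}}{1-\epsilon_0(t)}\,\big[1+O(\e^{-\pi t})\big].
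\]
Its density jumps by $nv\,h(o)\,\omega_0(0)>0$ at the same point. Note that $2\Delta_{1/2}<\Delta_*$ for $n>1$.

It remains to show that the jump cannot be removed by choosing another representation, even one with discrete or logarithmic terms. Let $\Delta'\in(2\Delta_{1/2},\Delta_*]$, and suppose two representations agree up to $O(\e^{-2\pi\Delta't})$. Their difference is a compactly supported distribution on $(-\infty,\Delta']$ whose Laplace transform is $O(\e^{-2\pi\Delta't})$.

Multiplied by $\e^{2\pi\Delta't}$, this transform is an entire function of exponential type. It is bounded on the positive real axis and polynomially bounded for $\operatorname{Re}t\le0$. The Phragm\'en--Lindel\"of principle, applied in the two remaining quadrants, shows that it is a polynomial. The distribution is therefore supported at $\Delta'$, and the two representations coincide below $\Delta'$. This completes the proof.

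\section{The one-channel ring}

\subsection{Average over the phases}

Let arc 1 run from $c$ to $o$ and arc 2 from $o$ to $c$. Denote their transmission and reflection amplitudes by $\mathsf t_j,\mathsf r_j$ for incidence from the left, and by $\mathsf t_j',\mathsf r_j'$ for incidence from the right. Let $\psi=\psi_c(o)$, and let $\phi_o,\phi_c$ be the left-moving amplitudes opposite to $o$ and $c$. The stationary equations are
\[
\psi=\mathsf t_1+\mathsf r_1'\phi_o,\qquad
\phi_c=\mathsf r_1+\mathsf t_1'\phi_o,\qquad
\phi_o=\mathsf r_2\psi+\mathsf t_2'\phi_c .
\]
Their solution is
\begin{equation}
\psi=\frac{\mathsf t_1-\mathsf t_2'\,(\mathsf t_1\mathsf t_1'-\mathsf r_1\mathsf r_1')}{1-\mathsf t_1'\mathsf t_2'-\mathsf r_1'\mathsf r_2}.
\end{equation}
The bracket is the determinant of a unitary matrix and has modulus one.

The two links entering arc 2 give $\mathsf r_2$ and $\mathsf t_2'$ independent uniform phases. By Jensen's formula, the phase average of $\ln|z_1+z_2\e^{\ii\vartheta}|$ is $\ln\max(|z_1|,|z_2|)$. The numerator therefore contributes $\ln\max(|\mathsf t_1|,|\mathsf t_2|)$.

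For the denominator, $|\mathsf r_1'\mathsf r_2|\le1-|\mathsf t_1'\mathsf t_2'|$ by the Cauchy--Schwarz inequality. Averaging over the phase of $\mathsf r_2$ leaves $\ln|1-\mathsf t_1'\mathsf t_2'|$, and averaging over that of $\mathsf t_2'$ leaves zero. This proves (\ref{eq:ring}).

\subsection{Weak-scattering limit}

In this limit, $z=1/T-1$ diffuses with increasing length, starting from $z=0$, with generator $\mathcal L=v\,\partial_zz(1+z)\partial_z$ \cite{Beenakker}. Equivalently, $z=\sinh^2(d_{\rm H}/2)$, where $d_{\rm H}$ is the distance from its starting point of a Brownian motion on the hyperbolic plane at time $\ell=2vx$.

The variables $z_1,z_2$ of the two arcs are independent and belong to the lengths $x$ and $t-x$. For $f=\ln[1+\min(z_1,z_2)]$ one has
\[
\mathcal L_1f=v\big[\mathbf 1_{z_1<z_2}-z_1\delta(z_1-z_2)\big],
\]
and similarly for $\mathcal L_2f$. The delta functions cancel in $\partial_x\Lambda=-\mathbb E(\mathcal L_1-\mathcal L_2)f$, which leaves
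\begin{equation}\label{S:net}
\partial_x\Lambda=v\big[2\operatorname{Prob}(z_1>z_2)-1\big].
\end{equation}

In the reduced formula, $C$ is replaced by $C_0$, with $C_0'(x)=v(2x/t-1)$ on $(0,t)$. We differentiate (\ref{S:Lambda}) and use that $P_c$ is symmetric about $t/2$:
\begin{equation}\label{S:red}
\partial_x\Lambda=v\Big[2\int_0^xP_c(x')\,dx'-1\Big].
\end{equation}
Both versions of $\Lambda$ vanish at $x=0$. We must therefore show that $\operatorname{Prob}(z_1>z_2)=\int_0^xP_c$ when $p=2$.

\subsection{Identification of the two probabilities}

Let $B$ be a standard Brownian motion, $\mathcal A=\int_0^\ell\e^{2B}$, $b=B_\ell$ and $\varrho=\e^b/\mathcal A$. By Yor's formula \cite{Yor}, the joint law of $(b,\varrho)$ has the form
\begin{equation}\label{S:Yor}
\e^{-\varrho\cosh b}\,db\;\Theta_\ell(d\varrho),
\end{equation}
with a measure $\Theta_\ell$ whose explicit form we do not need. The substitution $u=2\sqrt\varrho\,\sinh(b/2)$ gives
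\begin{equation}\label{S:sub}
\cosh(b/2)\,\e^{-\varrho\cosh b}\,db=\varrho^{-1/2}\e^{-\varrho}\,\e^{-u^2/2}\,du .
\end{equation}
Let $\pi_\ell$ be the probability measure proportional to $\varrho^{-1/2}\e^{-\varrho}\,\Theta_\ell(d\varrho)$.

\textit{The network.} Hyperbolic Brownian motion in the upper half-plane has height $\e^b$, with the law of $B$ weighted by $\e^{-b/2-\ell/8}$. Its abscissa is $\sqrt{\mathcal A}\,u'$, where $u'$ is an independent standard Gaussian. Hence
\[
\cosh d_{\rm H}=\cosh b+\frac{u'^2}{2\varrho},\qquad\text{that is,}\qquad z=\frac{u^2+u'^2}{4\varrho}.
\]
This is even in $b$, so the weight $\e^{-b/2}$ may be replaced by $\cosh(b/2)$. By (\ref{S:Yor}) and (\ref{S:sub}), $\varrho$ has the law $\pi_\ell$ and $u$ is an independent standard Gaussian. Given $\varrho$, the variable $z$ is thus exponential with rate $2\varrho$. With $\ell_1=2vx$ and $\ell_2=2v(t-x)$, we conclude that
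\begin{equation}\label{S:final}
\operatorname{Prob}(z_1>z_2)=\iint\frac{\varrho_2}{\varrho_1+\varrho_2}\,\pi_{\ell_1}(d\varrho_1)\,\pi_{\ell_2}(d\varrho_2).
\end{equation}

\textit{The reduced formula.} Along the two arcs, $\varphi(c)-\varphi$ consists of two Brownian motions that start at $0$ and are conditioned to end at a common value $b$. For $p=2$, the weight in (\ref{eq:family}) at $q=0$ is
\[
\sqrt{\mathcal A_1+\mathcal A_2}=\e^{b/2}\sqrt{\frac{\varrho_1+\varrho_2}{\varrho_1\varrho_2}} .
\]
By (\ref{S:Yor}) and (\ref{S:sub}), the integral over $b$ is
\[
\int db\,\e^{b/2-(\varrho_1+\varrho_2)\cosh b}=\sqrt{\frac{2\pi}{\varrho_1+\varrho_2}}\;\e^{-\varrho_1-\varrho_2}.
\]
The factors $\sqrt{\varrho_1+\varrho_2}$ cancel. Hence $\varrho_1$ and $\varrho_2$ are independent, with laws $\pi_{\ell_1}$ and $\pi_{\ell_2}$. By (\ref{eq:P}), $\int_0^xP_c$ is the weighted mean of
\[
\frac{\mathcal A_1}{\mathcal A_1+\mathcal A_2}=\frac{\varrho_2}{\varrho_1+\varrho_2}.
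\]
This is (\ref{S:final}), so (\ref{S:net}) and (\ref{S:red}) agree.

Finally, let $p$ be arbitrary and expand (\ref{S:P}) for small $vt$. Since $C_0$ has zero mean, the expectation there is independent of $r$ to first order. Therefore
\begin{equation}
t\,P_c(x)=1-p\,vt\Big(\frac{x^2}{t^2}-\frac xt+\frac16\Big)+O\big((vt)^2\big).
\end{equation}
The network gives this expansion with $p=2$. No other value of $p$ can match it, which completes the proof of Theorem~\ref{th:ring}.

\end{document}
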